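\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[text={6.5in,9in},centering]{geometry}

\newcommand{\algo}[1]{\textbf{#1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Pen}{\mathrm{Pen}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}

\begin{document}

\title[Minimum Riesz Energy Subset Selection]{Approximation Schemes and Tight Bounds for Minimum Riesz Energy Subset Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimum Riesz energy problem: given $n$ points of a metric space, select $k$ of them so as to minimize the sum of $d(x,y)^{-s}$ over the selected pairs, where $s>0$ is fixed. The problem is NP-hard even in the plane, and the known approximation schemes take time exponential in $k$.

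We give a randomized efficient polynomial-time approximation scheme, with $k$ unrestricted, for every $s>0$ and all metrics of bounded doubling dimension. In arbitrary metrics, we show that the greedy algorithm is $2^s$-approximate, and that no smaller ratio can be attained in polynomial time under the Exponential Time Hypothesis. In quasi-polynomial time, on the other hand, we obtain ratio $1+\eps$ in every metric.
\end{abstract}

\maketitle

\section{Introduction}

How well can one place $k$ mutually repelling particles on $n$ given sites, if the repulsion falls off as a fixed power of the distance? This is the problem of \emph{minimum Riesz energy subset selection}, whose approximability is the subject of this paper.

Points of minimum Riesz energy are a classical topic of potential theory \cite{BHS19}, with Thomson's problem of electrons on a sphere as the best known case. Selection from a finite set of sites arises in facility location and in multiobjective optimization, where the energy serves as a measure of diversity \cite{PDE25,EA26}. In practice, the problem is attacked by greedy insertion and local exchanges.

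Recent work has concentrated on exact solutions. The problem is polynomial on the line \cite{E26line} and NP-hard in the plane \cite{E26plane}, and the latter paper asks for provable guarantees for the heuristics in use. The strongest approximation result we know of is due to Emmerich and Atta \cite{EA26}, who obtain ratio $1+\eps$ in fixed dimension in time exponential in $k$. Their work leaves open whether there is a polynomial-time scheme when $k$ is unrestricted, and whether any constant ratio is possible in general metrics.

We answer both questions in the affirmative. We also identify the best constant for general metrics, assuming the Exponential Time Hypothesis (ETH), and show that the greedy algorithm attains it.

\section{Preliminaries and Contributions}
\label{sec:model}

The input is a metric space $(V,d)$ on $n$ points and an integer $k$ with $2\le k\le n$. The exponent $s>0$ is a fixed constant, and we write $f(t)=t^{-s}$. The \emph{energy} of a set $S\subseteq V$ and its \emph{potential} at a point $x\in V$ are
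\[ E(S)=\sum_{\{x,y\}\subseteq S} f(d(x,y)) \qquad\text{and}\qquad U_S(x)=\sum_{y\in S\setminus\{x\}} f(d(x,y))\ , \]
where the first sum is over unordered pairs of distinct points. Thus, $\sum_{x\in S}U_S(x)=2E(S)$. We seek a set of $k$ points of minimum energy. Fix such a set $S^*$, and let $\OPT=E(S^*)$.

Let $B(x,r)$ denote the closed ball of radius $r$ around $x$. A partition of $V$ \emph{splits} a set if the set meets more than one part. The metric has \emph{doubling dimension} at most $D\ge1$ if every ball can be covered by $2^D$ balls of half the radius. Every subset of a normed space of fixed dimension has bounded doubling dimension.

\paragraph{Model of computation.}
As in \cite{EA26}, we count elementary operations on real numbers, including powers, at unit cost. Our lower bound is for the usual bit model. The greedy algorithm also runs in that model when the distances are rational: exactly if $s$ is an integer, and with an additional factor $1+\eps$ for rounding otherwise. Constants in $O$-notation may depend on $s$, and in Section \ref{sec:doubling} also on $D$.

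\subsection{Related Work}

NP-hardness in general metrics was shown by Pereverdieva et al.~\cite{PDE25}. Emmerich et al.~\cite{EPD26} solved the problem on ultrametrics by dynamic programming, and proved it NP-hard in the plane when $s$ is part of the input. Emmerich obtained hardness in the plane for $s=2$ \cite{E26plane} and a polynomial algorithm on the line \cite{E26line}.

The scheme of Emmerich and Atta \cite{EA26} is deterministic. It reduces the input to a set of representatives and then tries all $k$-subsets. For $s=2$ in the plane the search takes time $(O(\eps^{-2}\log k))^k$, and the method extends to doubling metrics. They also show that general metrics admit no deterministic scheme with running time $g(k,\eps)\,n^{O(1)}$, unless $\mathrm{FPT}=\mathrm{W}[1]$. The gap in that reduction tends to zero with $k$, so it excludes no constant ratio.

In potential theory, the points chosen by the greedy algorithm are known as Leja points or greedy energy points. Their asymptotic energy has been studied on regular sets, such as curves and spheres, by L\'opez Garc\'ia and Saff \cite{LS10} and by Bilyk et al.~\cite{BKMS26}, among others.

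Minimizing the energy is the same as maximizing the power mean of order $-s$ of the pairwise distances. Greedy algorithms are known to be $2$-approximate for the minimum distance \cite{RRT94} and for the arithmetic mean \cite{BG09}. For the arithmetic mean, the ratio $2$ is optimal under ETH \cite{GGK22}, there is a quasi-polynomial scheme \cite{ACLM22}, and there is a polynomial scheme in doubling metrics \cite{CEM18}. These schemes exploit that a sum of distances is governed by a single scale. The energy, in contrast, can be spread over many scales or be concentrated on a few close pairs.

\subsection{Our Contributions}

Our results are as follows. The randomized algorithms succeed with probability at least $1/2$, which can be amplified by repetition.

\begin{theorem}
\label{thm:eptas}
For every fixed $s>0$ and $D$, there is a randomized $(1+\eps)$-approximation algorithm for minimum Riesz energy in metrics of doubling dimension $D$ that runs in time $2^{O(\eps^{-cD})}\,n^{c}$, where $c$ is an absolute constant.
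\end{theorem}

\begin{theorem}
\label{thm:threshold}
For every $s>0$, the greedy algorithm is $2^s$-approximate in every metric space. Assuming ETH, no polynomial-time algorithm has a constant ratio less than $2^s$.
\end{theorem}

\begin{theorem}
\label{thm:qptas}
For every fixed $s>0$, there is a randomized $(1+\eps)$-approximation algorithm for minimum Riesz energy in arbitrary metrics that runs in time $n^{(\eps^{-1}\log n)^{O(1)}}$.
\end{theorem}

None of the results restricts $k$ or the ratio between the largest and the smallest distance. Thm.~\ref{thm:eptas} holds whether $s$ is below, at, or above the dimension.

The basic technical tool is a \emph{matching lemma}, which compares the potentials of two arbitrary point sets. It is an old idea to bound the potential at an outside point by the potential at the nearest member of a set. It gives the weak maximum principle of potential theory \cite{Landkof}, and it is used to bound wireless interference by Kesselheim and V\"ocking \cite{KV10} and by Halld\'orsson and Mitra \cite{HM11}. We need the nearby members to be \emph{distinct}. We get this by matching points one at a time and examining one that is left over, much as in the veto rule of Kizilkaya and Kempe \cite{KK22}.

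The main obstacle to an approximation scheme is that the number of points must be exactly $k$. If most points of $S^*$ are isolated and cost almost nothing, then replacing even a tiny fraction of them can multiply the energy. Points near the boundaries of a random decomposition can therefore not just be discarded. We instead \emph{pin} the solution to the greedy one near the boundaries, and show that the resulting shortfall in points can be charged to $\OPT$. The use of a constant-factor solution to repair a random decomposition follows Cohen-Addad et al.~\cite{CFS21}. For Thm.~\ref{thm:eptas} we need one more ingredient, a \emph{penalty} that bounds the interaction across a boundary by quantities that each side can compute alone.

We analyze the greedy algorithm in Section \ref{sec:greedy}. Section \ref{sec:frame} develops the part common to the two schemes, which are completed in Sections \ref{sec:general} and \ref{sec:doubling}. The lower bound is in Section \ref{sec:lbound}.

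\section{$2^s$-Approximate Greedy Algorithm}
\label{sec:greedy}

The algorithm, shown as \algo{Greedy}, repeatedly adds a point of least potential. We allow it to start from a given set, since we shall also use it to complete partial solutions. It takes $O(nk)$ time.

\begin{algorithm}
\caption{Greedy$(S)$}
\begin{algorithmic}[1]
\WHILE{$|S|<k$}
  \STATE add to $S$ a point $x\in V\setminus S$ that minimizes $U_S(x)$
\ENDWHILE
\STATE return $S$
\end{algorithmic}
\end{algorithm}

Let $G$ be the output of \algo{Greedy}$(\emptyset)$. The following is the first half of Thm.~\ref{thm:threshold}.

\begin{theorem}
\label{thm:greedy}
$E(G)\le 2^s\,\OPT$.
\end{theorem}

The proof uses the first part of the matching lemma. The second part is needed in Section \ref{sec:pin}.

\begin{lemma}
\label{lem:match}
Let $A,T\subseteq V$ with $|A|\le|T|$. There is an injection $\phi:A\to T$ that is the identity on $A\cap T$ and has the following properties.
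\begin{enumerate}
\item[(a)] Every $v\in T\setminus\phi(A)$ satisfies $v\notin A$ and $U_A(v)\le 2^s\,U_T(v)$.
\item[(b)] Every $u\in A$ satisfies $U_{\phi(A\setminus\{u\})}(u)\le 2^s\bigl(U_T(\phi(u))+U_A(u)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly take a closest pair $(u,v)$ of an unmatched $u\in A$ and an unmatched $v\in T$, and set $\phi(u)=v$. Pairs at distance zero come first, so $\phi$ is the identity on $A\cap T$.

For (a), a point $v$ that is never matched is thus not in $A$. It was available when any given $u\in A$ was matched, so $d(u,\phi(u))\le d(u,v)$. By the triangle inequality, $d(\phi(u),v)\le 2d(u,v)$, that is, $f(d(u,v))\le 2^s f(d(\phi(u),v))$. We sum over $u$ and use that $\phi$ is injective.

For (b), consider $u'\in A\setminus\{u\}$. If $u$ was matched before $u'$, then $d(u,\phi(u))\le d(u,\phi(u'))$, and hence $d(\phi(u),\phi(u'))\le 2d(u,\phi(u'))$. Otherwise $d(u',\phi(u'))\le d(u,\phi(u'))$, and hence $d(u,u')\le 2d(u,\phi(u'))$. In both cases,
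\[ f(d(u,\phi(u')))\le 2^s\bigl(f(d(\phi(u),\phi(u')))+f(d(u,u'))\bigr)\ , \]
and we sum over $u'$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:greedy}]
Let $T_k=S^*$. For $i=k,\ldots,1$, let $\mu_i=\max_{v\in T_i}U_{T_i}(v)$, and obtain $T_{i-1}$ from $T_i$ by deleting a point that attains this maximum. Then $\sum_i\mu_i=\OPT$.

Let $S$ be the set held by the algorithm before its $i$-th step. Since $|S|<|T_i|$, Lemma \ref{lem:match}(a) gives a point $v\in T_i\setminus S$ with $U_S(v)\le 2^sU_{T_i}(v)\le 2^s\mu_i$. The $i$-th step therefore adds at most $2^s\mu_i$ to the energy, and the theorem follows by summing over $i$.
\end{proof}

The proof does not use that $V$ is finite. It shows that on any infinite compact metric space, and for every $k$, the first $k$ greedy energy points have at most $2^s$ times the minimum energy.

\section{Framework for $(1+\eps)$-Approximation}
\label{sec:frame}

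Both schemes decompose the metric at random and then run a dynamic program on a simplified objective. Throughout, $0<\eps\le 1/8$.

\paragraph{Scaling.}
Let $\lambda=\max_{x\in S^*}U_{S^*}(x)$. Since $2\,\OPT/k\le\lambda\le\OPT$, Thm.~\ref{thm:greedy} places $\lambda$ between $2^{1-s}E(G)/k$ and $E(G)$. Doubling all distances divides $\lambda$ by $2^s$. We can thus list $O(\log k)$ scalings of the metric, one of which is \emph{correct} in the sense that $1\le\lambda\le 2^s$. The algorithm tries them all, and our bounds on energy refer to a correct one. A correct scaling has three properties.
\begin{enumerate}
\item[(P1)] $\OPT\ge1$, and distinct points of $S^*$ are at distance at least $1/2$.
\item[(P2)] $U_{S^*}(z)\ge1$ for every $z\notin S^*$.
\item[(P3)] If $|S|\le k$, then \algo{Greedy}$(S)$ has energy at most $E(S)+4^s(k-|S|)$.
\end{enumerate}
Here, (P1) is immediate. If (P2) failed, we could lower the energy of $S^*$ by exchanging a point of potential $\lambda$ for $z$. Finally, (P3) follows by applying Lemma \ref{lem:match}(a) with $T=S^*$ in each step.

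\paragraph{Cells.}
We use the following standard random partitions. Details are given in the Appendix.

\begin{lemma}
\label{lem:partition}
For every $\Delta>0$, one can sample in polynomial time a partition of $V$ into parts of diameter at most $\Delta$ that splits each ball of radius $r$ with probability at most $\kappa r/\Delta$. In every metric, this holds with $\kappa=16\ln n$. In doubling dimension $D$, it holds with $\kappa=2^{O(D)}$, and in addition every ball of radius $2\Delta$ meets at most $\kappa$ parts.
\end{lemma}

Let $a=2^{1+1/s}$, so that $f(a/2)=1/2$, and let $\Delta_i=2^ia$ for integer $i$. Let $\ell$ be the least positive integer with
\begin{equation}
\label{eq:ell}
k^2f(\Delta_\ell)\le\eps\ .
\end{equation}
Then $\ell=O(\log(n/\eps))$. Each scheme specifies a number $M=2^m$ and a bottom level $i_0$. The top level is $L=\ell+m$.

For $i_0\le i\le L$, we independently sample a partition $R_i$ from Lemma \ref{lem:partition} with $\Delta=\Delta_i$. The \emph{cells of level $i$} are the parts of the common refinement of $R_i,\ldots,R_L$. They have diameter at most $\Delta_i$ and refine the cells of level $i+1$. By a union bound,
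\begin{equation}
\label{eq:split}
\Pro\bigl(\text{the cells of level $i$ split } B(x,r)\bigr)\le 2\kappa r/\Delta_i\ .
\end{equation}

Each scheme derives from the cells a set $W\subseteq V$ of points that are far from boundaries. The \emph{pinned} points are
\[ F=\{g\in G: B(g,a)\not\subseteq W\}\ . \]
They are always included in the solution, and the dynamic program selects further points from a set $W'\subseteq W\setminus F$. For $S\subseteq W\setminus F$, let
\[ E_F(S)=E(S)+\sum_{x\in S}U_F(x) \qquad\text{and}\qquad \Phi(S)=E(F)+E_F(S)+4^s(k-|F|-|S|)\ . \]
If $|S|\le k-|F|$, then \algo{Greedy}$(S\cup F)$ has energy at most $\Phi(S)$, by (P3).

\paragraph{The tree.}
Intersect all cells with $W'$ and drop those that become empty. Within each cell of level $i+1$, join the cells of level $i$ by a balanced binary tree, and join the cells of level $L$ in the same way. This gives a binary tree of depth at most $q=(L-i_0+1)\lceil\log_2 n\rceil$, whose leaves are the cells of level $i_0$. We identify a node with the set of points of $W'$ below it. An internal node \emph{has level $i$} if it was created when joining cells of level $i$. Such a node is a union of cells of level $i$, and it lies within one cell of level $i+1$ unless $i=L$.

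\paragraph{The surrogate.}
Each scheme declares some subsets of each leaf \emph{permitted}, always including the empty set. A subset of $W'$ is permitted if its intersection with every leaf is. The scheme also specifies a symmetric kernel $K\ge0$ on pairs of points of $W'$ and a function $c_X\ge0$ for each node $X$. These define the \emph{surrogate} objective
\[ \Psi(S)=\sum_{\{x,y\}\subseteq S}K(x,y)+\sum_{x\in S}U_F(x)+\sum_X c_X(|S\cap X|)\ . \]
Write $K(A,y)=\sum_{x\in A}K(x,y)$, and let $\gamma=\eps/q$. Two subsets $A,A'$ of a node $X$ are \emph{close} if $|A|=|A'|$ and
\[ e^{-\gamma}K(A,y)\le K(A',y)\le e^{\gamma}K(A,y)\qquad\text{for all } y\in W'\setminus X\ . \]

We require four conditions. The last must hold for every scaling, and the others only for a correct one.
\begin{enumerate}
\item[(C1)] $\Pro(B(x,a)\not\subseteq W)=O(\eps)$ for every $x\in V$.
\item[(C2)] $E_F(S)\le\Psi(S)+\eps$ for every $S\subseteq W'$ with $|S|\le k$.
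\item[(C3)] There is a random variable $Z\ge0$ with $\Ex(Z)=O(\eps\,\OPT)$ such that for every $H\subseteq(S^*\cap W)\setminus F$, some permitted set $H'$ of size $|H|$ has $\Psi(H')\le(1+O(\eps))E_F(H)+Z$.
\item[(C4)] Each leaf has at most $N$ permitted subsets. The permitted subsets of each internal node can be divided into at most $N$ classes of pairwise close sets.
\end{enumerate}

\begin{algorithm}
\caption{Scheme}
\begin{algorithmic}[1]
\STATE $G\leftarrow$ Greedy$(\emptyset)$
\FOR{each of the $O(\log k)$ scalings}
  \STATE sample the cells, and form $W$, $F$, $W'$ and the surrogate $\Psi$
  \STATE compute the list $\mathcal L$ of Lemma \ref{lem:trim}
  \STATE choose $S\in\mathcal L$ with $|S|\le k-|F|$ that minimizes $\Phi(S)$
  \STATE record Greedy$(S\cup F)$
\ENDFOR
\STATE return the recorded set of least energy in the original metric
\end{algorithmic}
\end{algorithm}

\begin{theorem}
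\label{thm:frame}
If (C1)--(C4) hold, then \algo{Scheme} returns $k$ points of expected energy $(1+O(\eps))\OPT$. Apart from forming the surrogates, it takes time $N^3n^{O(1)}$.
\end{theorem}

The output never has energy below $\OPT$. By Markov's inequality, applied to the excess, we then get ratio $1+\eps$ with probability at least $1/2$ after dividing $\eps$ by a suitable constant. We prove Thm.~\ref{thm:frame} using two lemmas.

\subsection{Pinning}
\label{sec:pin}

The first lemma shows that little is lost by insisting on $F$ and otherwise staying inside $W$.

\begin{lemma}
\label{lem:pin}
Assume (C1). There is a set $H\subseteq(S^*\cap W)\setminus F$, depending on $W$, with $|H|\le k-|F|$ and $\Ex(\Phi(H))\le(1+O(\eps))\OPT$.
\end{lemma}

\begin{proof}
Let $\phi:G\to S^*$ be the bijection given by Lemma \ref{lem:match}; it does not depend on $W$. For $g\in G$, define
\[ \pi(g)=U_G(g)+U_{S^*\setminus\{\phi(g)\}}(g)\ . \]
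By Lemma \ref{lem:match}(b) and Thm.~\ref{thm:greedy},
\begin{equation}
\label{eq:pi}
\sum_{g\in G}\pi(g)\le 2E(G)+2^{s+1}\bigl(\OPT+E(G)\bigr)=O(\OPT)\ .
\end{equation}

Call $g$ \emph{distant} if $d(g,\phi(g))>a$. A distant point is not in $S^*$, since $\phi$ is the identity on $G\cap S^*$. By (P2), it has $\pi(g)\ge U_{S^*}(g)-f(a)\ge1/2$. Hence, by (\ref{eq:pi}), the number of distant points is $O(\OPT)$.

Let $H=\phi(G\setminus F)\cap W$. A point of $F\cap S^*$ is its own image under $\phi$, so $H$ is disjoint from $F$. For each $g\in F$ we have $H\subseteq S^*\setminus\{\phi(g)\}$, and therefore
\[ E(F)+E_F(H)=E(H\cup F)\le\OPT+\sum_{g\in F}\pi(g)\ . \]
Each $g$ belongs to $F$ with probability $O(\eps)$, so the last sum has expectation $O(\eps\,\OPT)$.

It remains to bound the shortfall $k-|F|-|H|$. It counts the points $g\in G\setminus F$ with $\phi(g)\notin W$. Such a point is distant, because $B(g,a)\subseteq W$. There are $O(\OPT)$ distant points, and each has $\phi(g)\notin W$ with probability $O(\eps)$. The expected shortfall is thus $O(\eps\,\OPT)$, and the lemma follows.
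\end{proof}

\subsection{Trimming}

The second lemma minimizes the surrogate by the familiar device of trimming the states of a dynamic program; see, e.g., \cite{W00}. The algorithm does not need to know the classes in (C4).

\begin{lemma}
\label{lem:trim}
Assume (C4). In time $N^3n^{O(1)}$ one can compute a list $\mathcal L$ of at most $N$ permitted sets such that for every permitted $A\subseteq W'$, some $A'\in\mathcal L$ has $|A'|=|A|$ and $\Psi(A')\le e^{2\eps}\Psi(A)$.
\end{lemma}

\begin{proof}
For $A\subseteq X$, define $\Psi_X(A)$ as $\Psi(A)$, but with the last sum restricted to $X$ and its descendants. We compute a list $\mathcal L_X$ for each node, from the bottom up. At a leaf, it contains all permitted subsets. At a node $X$ with children $X_1,X_2$, we scan the unions of a member of $\mathcal L_{X_1}$ and a member of $\mathcal L_{X_2}$ in nondecreasing order of $\Psi_X$. We keep a union unless it is close to one that was kept earlier. The kept sets belong to different classes, so $|\mathcal L_X|\le N$, which gives the time bound.

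We claim that if $X$ has height $t$ and $A\subseteq X$ is permitted, then some $A'\in\mathcal L_X$ has $|A'|=|A|$,
\[ \Psi_X(A')\le e^{2\gamma t}\Psi_X(A)\ ,\qquad\text{and}\qquad K(A',y)\le e^{\gamma t}K(A,y)\ \text{ for all }y\in W'\setminus X\ . \]
This is clear at a leaf. At an internal node, let $A_i=A\cap X_i$, and let $A_i'\in\mathcal L_{X_i}$ be given by induction. Applying the bound on potentials first to $A_1'$ and then to $A_2'$, we get
\[ \sum_{y\in A_2'}K(A_1',y)\le e^{\gamma(t-1)}\sum_{x\in A_1}K(A_2',x)\le e^{2\gamma(t-1)}\sum_{x\in A_1}K(A_2,x)\ . \]
The term $c_X$ is the same for $A_1'\cup A_2'$ as for $A$. Hence $A_1'\cup A_2'$ satisfies both inequalities with $t-1$ in place of $t$. Either this union is kept, or it is close to a kept set whose value of $\Psi_X$ is no larger. The claim follows.

The lemma is the claim at the root, where $\gamma t\le\gamma q=\eps$. (If $W'$ is empty, we take $\mathcal L=\{\emptyset\}$.)
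\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:frame}]
Consider a correct scaling. Let $H$ be given by Lemma \ref{lem:pin} and $H'$ by (C3). By Lemma \ref{lem:trim} and (C2), some $S'\in\mathcal L$ of size $|H|$ has
\[ E_F(S')\le e^{2\eps}\Psi(H')+\eps\le(1+O(\eps))E_F(H)+e^{2\eps}Z+\eps\ . \]
The other terms of $\Phi$ are nonnegative and agree for $S'$ and $H$. The set recorded for this scaling therefore has energy at most
\[ \Phi(S')\le(1+O(\eps))\Phi(H)+e^{2\eps}Z+\eps\ . \]
Since $\OPT\ge1$, the expectation is $(1+O(\eps))\OPT$.
\end{proof}

\section{$(1+\eps)$-Approximation in Arbitrary Metrics}
\label{sec:general}

With quasi-polynomial time, we can afford to keep only the points that are far from the boundaries at \emph{all} levels, as in the Ramsey partitions of Mendel and Naor \cite{MN07}.

Let $\kappa=16\ln n$, let $M=2^m$ be the least power of two with $M\ge4\kappa(\ell+1)/\eps$, and let $i_0=m$. Define $W$ as the set of points $x$ such that, for all $m\le i\le L$, the ball $B(x,\Delta_i/M)$ lies within one cell of level $i$. Let $W'=W\setminus F$. A subset of a leaf is permitted if it has at most $1+(2\Delta_m)^s$ points. We set $K(x,y)=f(d(x,y))$ if $x$ and $y$ share a cell of level $L$, and $K(x,y)=0$ otherwise. All the functions $c_X$ are zero.

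The number of classes is bounded by a sampling argument, of the kind used for dense subgraphs in \cite{Barman15}.

\begin{lemma}
\label{lem:sample}
Let $\Gamma=(1+2M)^s$ and $t=\lceil27\,\Gamma\gamma^{-2}\ln(4n)\rceil$. The subsets of an internal node $X$ can be divided into at most $(n+1)n^t$ classes of pairwise close sets.
\end{lemma}

\begin{proof}
Let $X$ have level $i$, and consider $y\in W'\setminus X$. If $i=L$, or if $X$ and $y$ lie in different cells of level $L$, then $K(\cdot,y)$ vanishes on $X$, and $y$ imposes no constraint. Otherwise, $X$ has diameter at most $2\Delta_i$, while $d(x,y)>\Delta_i/M$ for all $x\in X$ by the definition of $W$. Thus $d(x',y)\le(1+2M)d(x,y)$ for all $x,x'\in X$, and the values $K(x,y)$, $x\in X$, are within a factor $\Gamma$ of each other.

Given a nonempty $A\subseteq X$, draw $t$ points from $A$ independently and uniformly. For each draw $x$, the value $K(x,y)$ has mean $\mu=K(A,y)/|A|$ and is at most $\Gamma\mu$. By the Chernoff bound, the average of the $t$ values lies outside $(1\pm\gamma/3)\mu$ with probability at most
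\[ 2\exp\left(-\frac{\gamma^2t}{27\,\Gamma}\right)\le\frac1{2n}\ . \]
Hence, some sequence of $t$ points is accurate for all $y$ at once. We classify $A$ by its size and one such sequence. Two sets in the same class are close, since $(1+\gamma/3)/(1-\gamma/3)\le e^\gamma$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:qptas}]
If $B(x,a)\not\subseteq W$, then for some $m\le i\le L$ the cells of level $i$ split a ball of radius $\Delta_i/M$ centered in $B(x,a)$. They then also split $B(x,2\Delta_i/M)$, because $a\le\Delta_i/M$. By (\ref{eq:split}), this has probability at most $4\kappa(\ell+1)/M\le\eps$, which gives (C1).

The pairs on which $K$ vanishes are at distance more than $\Delta_L/M=\Delta_\ell$, so (C2) follows from (\ref{eq:ell}).

If a cell of level $m$ contains $j\ge1$ points of $S^*$, then $(j-1)f(\Delta_m)\le\lambda\le2^s$. All subsets of $S^*\cap W'$ are therefore permitted, and (C3) holds with $H'=H$ and $Z=0$.

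Finally, $M$ and $q$ are both $(\eps^{-1}\log n)^{O(1)}$. A leaf has $n^{O(M^s)}$ permitted subsets. By Lemma \ref{lem:sample}, (C4) holds with $N=n^{(\eps^{-1}\log n)^{O(1)}}$, and Thm.~\ref{thm:frame} applies.
\end{proof}

\section{$(1+\eps)$-Approximation in Doubling Metrics}
\label{sec:doubling}

For polynomial time, $M$ must be a constant. A typical point may then be near a boundary at some level, so we can no longer exclude all such points. We exclude them at a single level, and pay for the other levels by a penalty.

Let $\kappa=2^{O(D)}$ be as in Lemma \ref{lem:partition}, and let $M=2^m$ be the least power of two with $M\ge1/\eps$. Let $b$ be the least integer with $\Delta_{-b}\le\eps$, and let $i_0=-b$. Note that $\eps/(2a)<2^{-b}\le\eps/2$. Define $W$ as the set of points $x$ for which $B(x,a)$ lies within one cell of level $m$. From each cell of level $-b$ that meets $W\setminus F$, choose one \emph{representative} in $W\setminus F$ that minimizes $U_F$. The set $W'$ consists of these representatives. The leaves are thus single points, and all sets are permitted. In this section, the word ``cell'' refers to the whole cell, as a subset of $V$.

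\paragraph{The kernel.}
For distinct $x,y\in W'$, let $j=j(x,y)$ be the highest level at which they lie in different cells. If $j\ge m$, let $Q_x$ and $Q_y$ be their cells of level $j-m-b$, and let $d(Q_x,Q_y)$ be the least distance between these two cells. Define
\[ K(x,y)=\begin{cases}
f(d(x,y)) & \text{if } j<m\ ,\\
f\bigl(\max\{\Delta_{j-m},\,d(Q_x,Q_y)\}\bigr) & \text{if } m\le j<L\ ,\\
0 & \text{if } j=L\ .
\end{cases} \]
In the middle case, $d(x,y)\le d(Q_x,Q_y)+2^{1-b}\Delta_{j-m}$, which is at most $1+\eps$ times the maximum. Thus, in all cases,
\begin{equation}
\label{eq:Kupper}
K(x,y)\le(1+\eps)^sf(d(x,y))\ .
\end{equation}

\paragraph{The penalty.}
For $1\le i\le\ell$, two cells $Q,Q'$ of level $i$ are \emph{neighbors} if they lie in different cells of level $i+m$ and there are $x\in Q$ and $y\in Q'$ with $a<d(x,y)\le\Delta_i$. Let $w(Q)$ be the number of neighbors of $Q$. For $S\subseteq V$, define
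\[ \Pen(S)=\sum_{i=1}^{\ell}\ \sum_{Q\text{ of level }i}f(\Delta_{i-1})\,w(Q)\,|S\cap Q|^2\ . \]
We assign the term of $Q$ to the node $Q\cap W'$. This defines the functions $c_X$, so that the last sum in $\Psi(S)$ equals $\Pen(S)$.

We first show that the penalty covers the energy that the kernel misses.

\begin{lemma}
\label{lem:cover}
Condition (C2) holds.
\end{lemma}

\begin{proof}
Let $S\subseteq W'$ with $|S|\le k$. Call a pair $\{x,y\}\subseteq S$ \emph{short} if $j=j(x,y)\ge m$ and $d(x,y)<\Delta_{j-m}$. A pair that is not short has $K(x,y)\ge f(d(x,y))$ when $j<L$, and $d(x,y)\ge\Delta_\ell$ when $j=L$. By (\ref{eq:ell}), the pairs of the latter kind have total energy at most $\eps$.

The points of a short pair belong to $W$ and lie in different cells of level $m$, so $d(x,y)>a$. There is then an $i$ with $1\le i\le j-m$ and $\Delta_{i-1}<d(x,y)\le\Delta_i$. Since $i+m\le j$, the cells of level $i$ containing $x$ and $y$ are neighbors. The short pairs therefore have total energy at most
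\[ \sum_{i=1}^\ell f(\Delta_{i-1})\sum_{\{Q,Q'\}}|S\cap Q|\,|S\cap Q'|\ , \]
where the inner sum is over pairs of neighbors of level $i$. This is at most $\Pen(S)$, since each product is at most $|S\cap Q|^2+|S\cap Q'|^2$.
\end{proof}

\subsection{Bounding the Penalty}

The penalty charges even a point that is alone in its cell. The sum of such charges over all of $S^*$ could far exceed $\OPT$ if they were incurred at all levels. The proof below shows that a point is only charged at levels that its own potential can pay for.

\begin{lemma}
\label{lem:penalty}
$\Ex(\Pen(S^*))=O(\eps\,\OPT)$.
\end{lemma}

\begin{proof}
For $x\in S^*$ and $1\le i\le\ell$, let $w_i(x)$ be the number of neighbors of the cell of level $i$ containing $x$, and let $n_i(x)=|S^*\cap B(x,\Delta_i)|$. Then
\begin{equation}
\label{eq:pen}
\Pen(S^*)\le2^s\sum_{x\in S^*}\sum_{i=1}^\ell f(\Delta_i)\,n_i(x)\,w_i(x)\ .
\end{equation}

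\begin{claim}
\label{cl:rare}
$\Ex(w_i(x))=O(1/M)$.
\end{claim}

\begin{proof}
Every neighbor of the cell of $x$ meets the ball $B=B(x,2\Delta_i)$. For $i\le j\le L$, let $Y_j$ be the number of parts of $R_j$ that meet $B$. These variables are independent, and Lemma \ref{lem:partition} gives $Y_j\le\kappa$ and $\Pro(Y_j>1)\le\kappa2^{1+i-j}$. At most $\prod_jY_j$ cells of level $i$ meet $B$. Moreover, $w_i(x)=0$ unless $Y_j>1$ for some $j\ge i+m$. Hence,
\[ \Ex(w_i(x))\le\sum_{j\ge i+m}\kappa^22^{1+i-j}\prod_{j'\ge i,\ j'\ne j}\bigl(1+\kappa^22^{1+i-j'}\bigr)\le\frac{4\kappa^2e^{4\kappa^2}}{M}\ . \qedhere \]
\end{proof}

\begin{claim}
\label{cl:pay}
If $w_i(x)>0$, then $f(\Delta_i)\le4^s\,U_{S^*}(x)$.
\end{claim}

\begin{proof}
This is clear if $S^*$ has another point within distance $4\Delta_i$ of $x$, so suppose that it has none. By the definition of neighbors, $B(x,2\Delta_i)$ contains two points at distance more than $a$ from each other. One of them, say $z$, has $a/2<d(x,z)\le2\Delta_i$. Then $z\notin S^*$, and (P2) gives
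\[ U_{S^*\setminus\{x\}}(z)\ge1-f(a/2)=1/2\ . \]
Every $y\in S^*\setminus\{x\}$ has $d(z,y)>2\Delta_i$, and so $d(x,y)\le2d(z,y)$. It follows that $U_{S^*}(x)\ge2^{-s}/2\ge2^{-s}f(\Delta_i)$.
\end{proof}

Let $I(x)$ be the set of levels $1\le i\le\ell$ with $f(\Delta_i)\le4^sU_{S^*}(x)$. It does not depend on the random choices, and by Claim \ref{cl:pay} only these levels contribute to (\ref{eq:pen}). The numbers $f(\Delta_i)$ decrease geometrically, with ratio $2^{-s}$. Separating $x$ from the other points counted by $n_i(x)$, we obtain
\[ \sum_{i\in I(x)}f(\Delta_i)\,n_i(x)\le\sum_{i\in I(x)}f(\Delta_i)+\sum_{y\in S^*\setminus\{x\}}\ \sum_{i:\,\Delta_i\ge d(x,y)}f(\Delta_i)\le\frac{4^s+1}{1-2^{-s}}\,U_{S^*}(x)\ . \]
By (\ref{eq:pen}) and Claim \ref{cl:rare}, the expected penalty is $O(1/M)\sum_{x\in S^*}U_{S^*}(x)=O(\eps\,\OPT)$.
\end{proof}

\subsection{Counting the Classes}

The kernel was chosen so that a node is seen from the outside only through a constant number of cells.

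\begin{lemma}
\label{lem:count}
Let $p=\kappa^{m+b+1}$. Condition (C4) holds with $N=(n+1)(2+\gamma^{-1}\ln n)^p$.
\end{lemma}

\begin{proof}
A leaf has two subsets. Let $X$ be an internal node of level $i$. If $i=L$, any two of its subsets of equal size are close, so assume $i<L$. Let $i'=\max\{-b,\,i-m-b\}$. A cell of level $h+1$ lies in a ball of radius $2\Delta_h$, so it contains at most $\kappa$ cells of level $h$. Hence $X$ meets at most $p$ cells of level $i'$.

Fix $y\in W'\setminus X$. The level $j=j(x,y)$ is the same for all $x\in X$, and $j\ge i$. We check that $K(x,y)$ depends on $x\in X$ only through its cell of level $i'$. For $j=L$ this is trivial, and for $m\le j<L$ it holds because $j-m-b\ge i'$. If $j<m$, then $i'=-b$, and the cell determines $x$.

Thus, for $A\subseteq X$, the value $K(A,y)$ is a nonnegative linear combination of the counts $|A\cap Q|$, where $Q$ ranges over these cells, with coefficients that do not depend on $A$. We classify $A$ by its size and by recording, for each $Q$, either that $A\cap Q$ is empty or the value $\lfloor\gamma^{-1}\ln|A\cap Q|\rfloor$. Sets in the same class are close.
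\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:eptas}]
If $B(x,a)\not\subseteq W$, then the cells of level $m$ split $B(x,2a)$. By (\ref{eq:split}), this has probability at most $4\kappa/M$, giving (C1). Condition (C2) is Lemma \ref{lem:cover}.

For (C3), let $H\subseteq(S^*\cap W)\setminus F$, and obtain $H'$ by moving each point of $H$ to the representative of its cell of level $-b$. Each point moves by at most $\eps$. By (P1), the points remain distinct, and each distance retains at least a fraction $1-4\eps$ of its value. No value of $U_F$ increases, and no point changes its cell at any level. Using (\ref{eq:Kupper}),
\[ \Psi(H')\le\left(\frac{1+\eps}{1-4\eps}\right)^sE_F(H)+\Pen(S^*)\ . \]
By Lemma \ref{lem:penalty}, we can take $Z=\Pen(S^*)$.

It remains to estimate the number $N$ in Lemma \ref{lem:count}. We have $2^{m+b}=O(\eps^{-2})$ and $\kappa=2^{O(D)}$, so $p=O(\eps^{-c'D})$ for an absolute constant $c'$. Also, $q=O(\log n\cdot\log(n/\eps))$, so $2+\gamma^{-1}\ln n=O(\eps^{-2}\ln^3n)$. Since $(\ln n)^{3p}\le(3p)!\,n$, we get
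\[ N\le2^{O(p\log(p/\eps))}\,n^2\ . \]
The surrogates can be formed in time polynomial in $n$ and $\log(1/\eps)$. The theorem now follows from Thm.~\ref{thm:frame}.
\end{proof}

\section{$2^s$-Factor Lower Bound}
\label{sec:lbound}

We complete the proof of Thm.~\ref{thm:threshold}. The reduction is the two-distance construction used for NP-hardness in \cite{PDE25,EPD26}, and the gap comes from a theorem of Manurangsi. The same theorem underlies the lower bound for the arithmetic mean in \cite{GGK22}. The \emph{density} of a set of $k$ vertices in a graph is the number of edges it induces divided by $\binom k2$.

\begin{lemma}[\cite{M17}]
\label{lem:dks}
There is a constant $c_0>0$ such that, assuming ETH, no polynomial-time algorithm can distinguish, given a graph on $n$ vertices and an integer $k$, between the case that the graph has a $k$-clique and the case that all sets of $k$ vertices have density at most $n^{-1/(\log\log n)^{c_0}}$.
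\end{lemma}

\begin{theorem}
\label{thm:lb}
Let $s,\delta>0$. Assuming ETH, there is no polynomial-time $(2^s-\delta)$-approximation algorithm for minimum Riesz energy, even when all distances are $1$ or $2$.
\end{theorem}

\begin{proof}
Given a graph, place adjacent vertices at distance $2$ and all other pairs at distance $1$. This is a metric. A set of $k$ vertices of density $\rho$ has energy
\[ \bigl(1-\rho+2^{-s}\rho\bigr)\binom k2\ge(1-\rho)\binom k2\ . \]
If the graph has a $k$-clique, then $\OPT=2^{-s}\binom k2$, and a $(2^s-\delta)$-approximate solution has density at least $2^{-s}\delta$. For all sufficiently large $n$, this exceeds the threshold of Lemma \ref{lem:dks}. Counting the edges in the solution would then distinguish the two cases.
\end{proof}

\section{Conclusions}

For every fixed exponent, minimum Riesz energy can be approximated arbitrarily well in polynomial time in bounded dimension, and in quasi-polynomial time in general. For polynomial time in general metrics, the greedy algorithm is optimal under ETH.

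Our schemes are randomized, and the dependence on $\eps$ and $D$ makes them of theoretical interest only. It would be useful to know whether local search with a bounded number of exchanges already gives ratio $1+\eps$ in Euclidean space of fixed dimension. We also do not know the best polynomial-time ratio in Euclidean space of unbounded dimension, to which Thm.~\ref{thm:lb} does not apply.

\appendix
\section*{Random Partitions}

Lemma \ref{lem:partition} is known. For general metrics we quote it, and for doubling metrics we include a short form of the argument in \cite{GKL03,T04}.

\begin{proof}[Proof of Lemma \ref{lem:partition}]
Mendel and Naor \cite[Lemma 3.1]{MN07} show that the random partition of Calinescu et al.~\cite{CKR05}, which is sampled in polynomial time and has parts of diameter at most $\Delta$, leaves $B(x,r)$ unsplit with probability at least
\[ \left(\frac{|B(x,\Delta/8)|}{|B(x,\Delta)|}\right)^{16r/\Delta} \]
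whenever $0<r\le\Delta/8$. This is at least $n^{-16r/\Delta}\ge1-(16\ln n)\,r/\Delta$. For $r>\Delta/8$ the claimed bound is trivial.

In doubling dimension $D$, take a maximal set of \emph{centers} at pairwise distance more than $\Delta/4$, in any order. Choose $\rho$ uniformly in $[\Delta/4,\Delta/2]$, and assign each point to the first center within distance $\rho$ of it. The parts have diameter at most $\Delta$. A ball of radius $3\Delta$ is covered by $2^{5D}$ balls of radius less than $\Delta/8$, so it contains at most $2^{5D}$ centers. In particular, a ball of radius $2\Delta$ meets at most $2^{5D}$ parts.

Let $r\le\Delta$, and let $z$ be the first center for which $B(z,\rho)$ meets $B(x,r)$. If $B(x,r)$ is split, then it is not contained in $B(z,\rho)$, so $|d(x,z)-\rho|\le r$. Only centers in $B(x,3\Delta)$ can satisfy this inequality, and each does so with probability at most $8r/\Delta$. The lemma therefore holds with $\kappa=8\cdot2^{5D}$, the case $r>\Delta$ being trivial.
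\end{proof}

\end{document}
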